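\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\def\C{\mathbb C}
\def\P{\mathbb P}
\def\HH{\mathbb H}
\def\O{\mathcal O}
\def\m{\mathfrak m}
\def\del{\partial}
\def\cl{{\mathrm{cl}}}
\def\red{{\mathrm{red}}}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Lag}{Lag}
\DeclareMathOperator{\per}{per}
\newcommand{\llog}[1]{\langle\log {#1}\rangle}

\newtheorem{thm}{Theorem}
\newtheorem*{thm*}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\begin{document}
\title[Log-Lagrangians beyond transversality]{Deformations of log-Lagrangian submanifolds beyond transversality and P-normality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a compact K\"ahlerian log-Lagrangian submanifold of a generically symplectic Poisson manifold has unobstructed deformations, under a condition in codimension at most 2. The condition allows tangency to the Pfaffian divisor, and singularities worse than normal crossings. Such a submanifold adds no obstructions to those of a compact K\"ahlerian ambient manifold. Projective examples show that the condition cannot be omitted.
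\end{abstract}
\maketitle

By a theorem of Voisin \cite{voisin}, a Lagrangian submanifold of an irreducible symplectic manifold deforms without obstruction, and it follows a deformation of the ambient manifold exactly as long as the symplectic class restricts to zero on it. Ran \cite{ran} carried the unobstructedness over to Poisson manifolds, assuming P-normality and transversality. Our aim is to see how much of these two hypotheses is needed.

Let $(X,\Pi)$ be \emph{pseudo-symplectic}, i.e. a connected holomorphic Poisson manifold of dimension $2n$ with $\Pi^n\neq0$. Let $D=[\Pi^n]$ be the Pfaffian divisor and $\omega=\Pi^{-1}$. We say that $\Pi$ is \emph{P-normal} at a point if, in some coordinates centered there,
\begin{equation}\label{darboux}
\omega=\sum_{i=1}^k d\log x_i\wedge dy_i+\sum_{l=1}^{n-k}dp_l\wedge dq_l .
\end{equation}
This holds wherever $D$ is smooth or empty, and the P-normal manifolds of \cite{pseudo} are those where it holds everywhere \cite[\S2.4]{pseudo}. A connected closed submanifold $Y$ is \emph{log-Lagrangian} if $\dim Y=n$ and its ideal is closed under the Poisson bracket. As in \cite{ran}, deformations of $Y$ in $X$ are called \emph{Hilbert}, those which stay log-Lagrangian are called \emph{Lagrange}, and we say \emph{Poisson-Lagrange} when $(X,\Pi)$ moves too. Ran's theorem gives unobstructed Lagrange deformations for compact $Y$ in K\"ahlerian $X$, provided $\Pi$ is P-normal along $Y$ and $D|_Y$ is reduced with normal crossings. For unobstructed Poisson-Lagrange deformations it requires in addition that $X$ be compact and P-normal everywhere.

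Call $Y$ \emph{admissible} if $Y\not\subset D$ and no component of $Y\cap D$ lies in the singular locus of the scheme $D$. Write
\[\bar D=D|_Y=\sum_E m_EE,\]
where the multiplicities $m_E$ are arbitrary. Let $\Lambda_o\subset T_oX$ be the tangent space to the symplectic leaf through $o$. We call $o\in Y$
\begin{itemize}
\item a \emph{product point} if $\Pi$ is P-normal at $o$ and $T_oY\cap\Lambda_o$ is Lagrangian in $\Lambda_o$;
\item an \emph{Euler point} if there are coordinates $z_1,\dots,z_n$ on $Y$ centered at $o$, such that all nearby points off $\{z_1=z_2=0\}$ are product points, and some function vanishing on $Y$ has Hamiltonian field equal on $Y$ to $a_1z_1\del_{z_1}+a_2z_2\del_{z_2}$, with $a_1,a_2>0$.
\end{itemize}
An admissible $Y$ is \emph{tame} if all its points outside an analytic subset of codimension $\geq3$ are product or Euler points. We will see in \S\ref{forms} that each of the following conditions implies tameness.
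\begin{itemize}
\item[(A)] $Y$ is admissible, $\Pi$ is P-normal along $Y$, and $T_oY\not\subset\Lambda_o$ at the smooth points $o$ of $D$ lying on $Y$.
\item[(B)] $Y\not\subset D$, the divisor $\bar D$ is reduced, and at a general point of each $(n-2)$-dimensional component of $\Sing\bar D$ it has an equation which is weighted homogeneous, with positive weights, in two coordinates defining that component.
\end{itemize}
The submanifolds of \cite{ran} satisfy both. Condition (A) permits tangency of any order. Condition (B) permits, for instance, all transversal ADE singularities, and involves only the divisor $\bar D$ on $Y$.

\begin{thm*}
Let $Y$ be a compact K\"ahlerian admissible log-Lagrangian submanifold of a pseudo-symplectic manifold $(X,\Pi)$.

(i) If $Y$ is tame, its Lagrange deformations are unobstructed.

(ii) If $Y$ is tame, it extends as a log-Lagrangian to a given infinitesimal Poisson deformation of $X$ iff the class of the deformed form $\omega$ vanishes on $Y\setminus D$.

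(iii) If $Y$ is tame and $X$ is compact and K\"ahlerian with unobstructed Poisson deformations, then $(X,\Pi,Y)$ has unobstructed Poisson-Lagrange deformations.

(iv) If $\Pi$ is P-normal along $Y$, then, tame or not, the Lagrange deformation space of $Y$ is the product of a smooth germ of dimension $h^{1,0}(Y)$ and the germ defined by the explicit equations \eqref{linear} and \eqref{saddle-eq} below.
\end{thm*}

See Theorems \ref{tame-thm} and \ref{eq-thm} for more precise statements. In (iii) there is no condition on the singularities of $D$ away from $Y$. Some hypothesis on the deformations of $(X,\Pi)$ is to be expected, since these can be obstructed even when $D$ has normal crossings \cite{mps}.

One might hope that P-normality alone, or reducedness of $\bar D$ alone, would suffice for (i). Neither does. Examples \ref{ex-saddle}--\ref{ex-deep} exhibit smooth log-Lagrangian surfaces with obstructed deformations in projective fourfolds. They show that the last clause of (A), the homogeneity in (B), and admissibility in (A) are each indispensable.

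The criterion (ii) is modelled on Voisin's. The case $n=1$ of (i) is classical, see \cite[\S8.2]{dm}. Bandiera and Manetti \cite{bm} proved, for any compact K\"ahlerian coisotropic submanifold, that the directions coming from holomorphic 1-forms are unobstructed; these directions make up the smooth factor in (iv). Normal-crossing Lagrangians in symplectic manifolds are treated in \cite{lehn} and \cite[\S10]{hll}. For $C^\infty$ Lagrangians contained in $D$, and for the pointwise Lagrangian condition used above, see \cite{gz}.

\section{Pr\'ecis of deformation theory}
Throughout, $Y$ is a log-Lagrangian not contained in $D$, and $X^\circ=X\setminus D$, $Y^\circ=Y\setminus D$. We let $(A,\m)$ be a local Artinian $\C$-algebra and $A'\to A$ a small extension with kernel $\C\eta$. A Poisson deformation over $A$ is written $X_A$, with Pfaffian $D_A$ and form $\omega_A$, and $Y_A\subset X_A$ denotes a log-Lagrangian deformation of $Y$. All forms are relative.

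\subsection{Lifts}\label{lifts}
The map $v\mapsto i_v\omega|_Y$ identifies the normal bundle $N$ of $Y$ with a sheaf of meromorphic 1-forms containing $\Omega^1_Y$. Dually, $\check N\subset T_Y$ consists of the Hamiltonian fields $H_f|_Y$ with $f|_Y=0$. Let $\Omega^1_\cl\subset N_\cl$ be the sheaves of closed sections of $\Omega^1_Y\subset N$.

Suppose $X_{A'}$ and $Y_A\subset X_A$ are given. The extensions of $Y_A$ to a submanifold of $X_{A'}$ form a locally trivial $N$-torsor. An extension is log-Lagrangian iff $\omega_{A'}$ pulls back to zero on it over $Y^\circ$, and we then call it a \emph{lift}. Displacement by $\eta v$ changes this pullback by $\eta\,dv$. So local lifts, where they exist, form an $N_\cl$-torsor. Displacement by $\eta\,dh$, $h\in\O_Y$, is effected by the automorphism $\exp H_{\pm\eta\tilde h}$, where $\tilde h$ extends $h$. By Hartogs' theorem, lifts extend across analytic subsets of codimension $\geq 2$.

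\subsection{Codimension 3}\label{codim3}
By Scheja's theorem \cite{scheja}, the local cohomology of a vector bundle along an analytic subset of codimension $\geq c$ in a manifold vanishes in degrees $<c$. Let $U\subset Y$ be the complement of an analytic subset of codimension $\geq 3$. Then restriction to $U$ is bijective on $H^1(\O)$, $H^1(\C)$ and $H^2(\C)$, and injective on $H^2(\O)$. For $Y$ compact and K\"ahlerian, the sequence $0\to\C\to\O\to\Omega^1_\cl\to0$ and the Hodge decomposition therefore give
\begin{equation}\label{hodge}
H^1(U,\Omega^1_\cl)=H^1(Y,\Omega^1_\cl)=F^1H^2(Y,\C).
\end{equation}
Recall also that the kernel of $H^2(Y,\C)\to H^2(Y^\circ,\C)$ is spanned by the classes $[E]$.

\subsection{Periods}
The relative de Rham complex resolves the constant sheaf $A$, so $\omega_A$ has a class $[\omega_A]\in H^2(X^\circ,A)$, its \emph{period} (compare \cite{kv}). If $Y_A$ exists, then $[\omega_A]|_{Y^\circ}=0$.

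\begin{lem}\label{glue}
Let $Y_\alpha$ be local lifts of $Y_A$ covering $Y^\circ$, with differences $\eta v_{\alpha\beta}$. Let $\kappa\in H^2(Y^\circ,\C)$ be the image of the class of $(v_{\alpha\beta})$ in $H^1(Y^\circ,\Omega^1_\cl)$. Then $[\omega_{A'}]|_{Y^\circ}=\pm\eta\kappa$.
\end{lem}
\begin{proof}
Refine the covering as needed. Contracting onto $Y_\alpha$ gives a primitive $\lambda_\alpha$ of $\omega_{A'}$ with coefficients in the ideal of $Y_\alpha$. Write $\lambda_\beta-\lambda_\alpha=dh_{\alpha\beta}$, with $h_{\alpha\beta}$ vanishing on $Y_A$. Its restriction to $Y_\gamma$ has the form $\eta k_{\alpha\beta}$. Here $k_{\alpha\beta}$ is independent of $\gamma$, since the coefficients of $dh_{\alpha\beta}$ vanish on $Y$. By Cartan's formula $\eta\,dk_{\alpha\beta}=\lambda_\beta|_{Y_\alpha}=\pm\eta v_{\alpha\beta}$. The period is represented by the constant \v Cech cocycle $\delta h=\eta\,\delta k$, and $\delta k$ represents $\pm\kappa$.
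\end{proof}

Let $T^{\geq1}$ be the complex of polyvector fields $\bigwedge^pT_X$, $p\geq 1$, placed in degree $p$, with differential $[\Pi,\cdot\,]$. A class $\xi\in\HH^2(X,T^{\geq1})$ modifies any $X_{A'}$ without changing $X_A$, by adding $\eta$ times a cocycle to the gluing maps and to the local bivectors (see \cite{namikawa}). By Cartan's formula this changes the period by $\eta\per(\xi)$, where, up to sign,
\[\per:\HH^2(X,T^{\geq1})\to\HH^2(X^\circ,T^{\geq1})\simeq\HH^2(X^\circ,\Omega^{\geq1})\to H^2(X^\circ,\C).\]

\begin{lem}\label{rigid}
Let $V$ be a polydisc on which \eqref{darboux} holds. A Poisson deformation of $V$ with zero period in $H^2(V\setminus D,A)$ is trivial. In particular, all are trivial if $k\leq1$.
\end{lem}
\begin{proof}
By induction on the length of $A$, it suffices to show that a bivector cocycle with zero period is a coboundary. The fields $x_i\del_{x_i}$ are Hamiltonian, so the cocycle is cohomologous to its average under the rotations of the $x_i$. An invariant polyvector field is logarithmic. Finally, $\Pi$ identifies the complex of logarithmic polyvector fields with $\Omega^\bullet_V\llog D$, which computes $H^\bullet(V\setminus D,\C)$.
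\end{proof}

\begin{lem}\label{periods}
If $X$ is compact and K\"ahlerian, then $H^2(X^\circ,\C)$ is spanned by the image of $\per$ and the restriction of $H^{0,2}(X)$.
\end{lem}
\begin{proof}
Let $\Delta=\Sing(D_\red)$ and let $\iota$ be the inclusion of $X\setminus\Delta$. Let $\mu:\hat X\to X$ be a log resolution of $D_\red$ which is an isomorphism off $\Delta$, and put $\hat D=\mu^{-1}(D)_\red$. Since $R\mu_*\O=\O$, we have for each open $V\subset X$ an exact sequence
\[H^1(V,\O)\to\HH^2(\mu^{-1}V,\Omega^{\geq1}\llog{\hat D})\to H^2(V\setminus D,\C)\to H^2(V,\O).\]
For $V=X$, the space $H^{0,2}(X)$ maps onto the last group. So it suffices to treat the image of a class $\xi$ in the second group.

Hamiltonian fields preserve $\Pi^n$, hence are tangent to $D_\red$. Thus $\Pi$ maps the log de Rham complex to the polyvector complex on $X\setminus\Delta$, and $\xi$ yields $\xi'\in\HH^2(X\setminus\Delta,T^{\geq1})$. We must extend $\xi'$ to $X$. Because polyvector fields extend across $\Delta$, the only obstruction is the section of $R^1\iota_*T_{X\setminus\Delta}$ defined by the image of $\xi'$ in $H^1(X\setminus\Delta,T_X)$. By Scheja's theorem, this sheaf has no nonzero section supported in codimension $\geq3$.

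We may therefore work in a small ball $V$ about a general point of a codimension-2 component of $\Delta$. By generic topological triviality, $V\setminus D$ has the homotopy type of the complement of the link of a plane curve singularity, say with $r$ branches. The first $r-1$ boundary tori form a basis of its $H_2$. If $\epsilon_1,\dots,\epsilon_r\in H^1$ are dual to the meridians, then $\epsilon_i\cup\epsilon_r$ is nonzero on the $i$-th of these tori, the linking numbers being nonzero, and vanishes on the others. So $H^2(V\setminus D,\C)$ is spanned by the forms $d\log f_i\wedge d\log f_j$, where the $f_i$ define the components of $D\cap V$. By the exact sequence, $\xi$ is represented over $V$ by a closed log 2-form. Its image in $H^1(\mu^{-1}V,\Omega^1\llog{\hat D})$ is then zero, and so is the obstruction.
\end{proof}

\section{The contact polynomials}
From now on $Y$ is admissible. We attach to a deformation of $Y$ a polynomial of degree $m_E$ for each $E$. Informally, its roots label the symplectic leaves which contain the pieces into which $m_EE$ splits.

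\subsection{Normal forms}\label{forms}
Put $K_o=T_oY\cap\Lambda_o$. Its symplectic orthogonal in $\Lambda_o$ is the image of the fibre of $\check N$ in $T_oY$, so $K_o$ is coisotropic.

\begin{lem}\label{normal}
(a) At a product point, the coordinates \eqref{darboux} can be chosen so that
\begin{equation}\label{product}
Y=\{x_i=y_i^{m_i},\ p=0\}.
\end{equation}
Then $N$ has the basis $dy_i/y_i^{m_i}$, $dq_l$.

(b) At a smooth point of $D$ on $Y$ which is not a product point, we have $T_oY\subset\Lambda_o$, and the coordinates can be chosen so that
\begin{equation}\label{saddle}
Y=\{y=-p_1q_1/j,\ x=p_1^jy^b,\ p_2=\dots=p_{n-1}=0\}
\end{equation}
with integers $j\geq1$, $b\geq0$, $j+b\geq2$. We call such a point a \emph{saddle}.

(c) Let $Z\subset\bar D$ be irreducible of codimension $c$ in $Y$. Suppose that at a general point of $Z$, $\Pi$ is P-normal and $D$ has $k$ branches. Then $k\leq c$. If $k=c$, all points of $Z$ outside a proper analytic subset are product points.
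\end{lem}
\begin{proof}
In coordinates \eqref{darboux}, factor $x_i|_Y=u_i\prod_{\nu\in I_i}f_\nu^{m_\nu}$, with $u_i$ a unit and the $f_\nu$ irreducible. By admissibility the sets $I_i$ are disjoint. Taking the residue of $\omega|_Y=0$, we find that $y_i$ vanishes on $\{f_\nu=0\}$ for $\nu\in I_i$, say $y_i|_Y=f_\nu g_\nu$. Hence on $Y$,
\begin{equation}\label{identity}
\sum dp_l\wedge dq_l+\sum d\log u_i\wedge dy_i+\sum m_\nu\,df_\nu\wedge dg_\nu=0.
\end{equation}

(a) On $T_oY$, both $dx_i$ and $dy_i$ are multiples of $df_\nu$, for any $\nu\in I_i$. The common kernel $K_o$ of all the $dx_i,dy_i$ has codimension $k$. Replacing $y_i$ by $y_i+x_i$ where necessary, and making a linear symplectic change of $(p,q)$, we may thus assume that $(y,q)$ are coordinates on $Y$. Then $x_i=u_iy_i^{m_i}$ on $Y$, and $\sum\log u_i\,dy_i+\sum p_l\,dq_l$ is closed, say equal to $dG(y,q)$. Replace $x_i$ by $x_i\exp(-\del G/\del y_i)$ and $p_l$ by $p_l-\del G/\del q_l$.

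(b) Here $\dim K_o>n-1$, so $K_o=T_oY$. The projection to $(p,q)$-space embeds $Y$ as a coisotropic submanifold, which we may take to be $p_2=\dots=p_{n-1}=0$. Over it $Y$ is a graph $x=g$, $y=h$, with $dg(o)=dh(o)=0$. Bracketing with $p_2,\dots,p_{n-1}$ shows that $g,h$ depend only on $(p,q):=(p_1,q_1)$. The remaining condition is
\[(h_q\del_p-h_p\del_q)g=-g .\]
The initial form of $g$ is an eigenvector, with eigenvalue $-1$, of the linear part of this vector field. That linear part is thus traceless and not nilpotent, so $h$ is a Morse function. By the holomorphic isochore Morse lemma \cite{vey}, we have $h=\phi(pq)$ after a change of coordinates preserving $dp\wedge dq$. If $g_j$ is the part of $g$ of weight $j$ for $p\del_p-q\del_q$, then $j\phi'(pq)g_j=-g_j$. So just one weight $j\neq0$ occurs, and $h=-pq/j$. Using $(p,q)\mapsto(q,-p)$ we may assume $j>0$. Then $g=p^jh^b\psi(h)$ with $\psi$ a unit, and we replace $x$ by $x/\psi(y)$.

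(c) Take coordinates at a general point of $Z$, where all the $f_\nu$ vanish on $Z$. Move to a nearby smooth point $o$ of $Z$ at which each $g_\nu$ is either nonzero or identically zero on $Z$. Let $w\in K_o$ and $w'\in T_oZ\subset K_o$. We have $df_\nu(w')=0$. Moreover $df_\nu(w)=dy_i(w)/g_\nu(o)=0$ in the first case, and $dg_\nu(w')=0$ in the second. So \eqref{identity} gives $T_oZ\subset K_o^\perp$, and
\[n-c\leq\dim K_o^\perp\leq n-k.\]
If $k=c$, then $K_o$ is Lagrangian. This persists on the Zariski open subset of $Z$ where $\Pi$ is P-normal with $k$ branches and $\check N\to T_Y$ has rank at least $n-k$.
\end{proof}

Let $\Sigma$ be the union of $Y\cap\Sing D$ and the locus where $\check N\to T_Y$ has rank $\leq n-2$. It is analytic, of codimension $\geq2$ by (c), and its points off $\Sing D$ are exactly the saddles. Put $Y^*=Y\setminus\Sigma$ and $E^*=E\setminus\Sigma$. Each $E^*$ is smooth and connected, and \eqref{product} holds along it with $k=1$.

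If $\Pi$ is P-normal along $Y$, apply (c) to the codimension-2 components of $\Sigma$. We find that \emph{outside codimension 3, every point of $Y$ is a product point or a saddle}. Hence (A) implies tameness. If $\bar D$ is reduced, its smooth points are product points, and there $\check N$ consists of the vector fields tangent to $\bar D$. By Hartogs' theorem, every vector field tangent to $\bar D$ then lies in $\check N$. Hence (B) implies tameness.

\subsection{Definition of the polynomials}\label{def}
Call $X_A$ \emph{balanced} if $[\omega_A]|_{Y^\circ}$ extends to a class in $H^2(Y,A)$. By Lemma \ref{rigid}, any $X_A$ is trivial near a point of $E^*$. So $\omega_A$ has a residue $\theta_A$, a closed 1-form on $D_A$ near $E^*$. The period of $\omega_A$ on the tube in $Y^\circ$ over a loop $\gamma\subset E^*$ is $\pm2\pi i\,m_E\int_\gamma\theta_A$. If $X_A$ is balanced, these periods vanish. Then $\theta_A$ has a primitive $y_E$ near $E^*$ whose reduction modulo $\m$ vanishes on $E^*$, and $y_E$ is unique up to a constant in $\m$. A choice of all the $y_E$ is a \emph{marking}. The trivial deformation always carries the marking pulled back from $X$.

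Fix a balanced, marked $X_A$. Near a point of $E^*$, trivialize it and use the coordinates \eqref{product}, with $y$ translated so that $y|_{D_A}=y_E$. Put $m=m_E$. A local $Y_A$ is a graph $x=g(y,q)$, $p=h(y,q)$. By Weierstrass preparation, $g$ is a unit times a monic polynomial $P$ of degree $m$ in $y$, with $P\equiv y^m$ modulo $\m$. The equation $\omega_A|_{Y_A}=0$ shows that $\del\log g/\del q_l$ is holomorphic. So $P$ divides $\del P/\del q_l$, and the coefficients of $P$ are constants.

This $P\in A[\zeta]$ is the unique monic polynomial of degree $m$ with $P(y_E)=0$ on $Y_A\cap D_A$. It is therefore independent of coordinates and locally constant along $E^*$. We call it the \emph{contact polynomial} $P_E$, and write
\[P_E=\zeta^{m_E}-s_E\zeta^{m_E-1}+\cdots .\]
We say that a germ $Y_A$ at an arbitrary point of $Y$ \emph{realizes} a system $(P_E)$ if it has these contact polynomials at all nearby points of the $E^*$.

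Near a point of $E^*$, a section $v$ of $N_\cl$ has the form $R(y)dy/y^m+dh$, with $R\in\C[\zeta]$ of degree $<m$ and $h$ holomorphic. Displacing a lift by $\eta v$ has the effect
\begin{equation}\label{shift}
P_E\longmapsto P_E+\eta R .
\end{equation}

\begin{lem}\label{match}
Let $X_{A'}$ be balanced and marked, and let a germ $Y_A$ at $o\in Y$ realize $(P_E)$.

(a) Two lifts of $Y_A$ have the same contact polynomials iff they differ by a section of $\Omega^1_\cl$.

(b) If a system $(P'_E)$ over $A'$ reducing to $(P_E)$ is realized by some germ at $o$, then it is realized by a lift of $Y_A$.
\end{lem}
\begin{proof}
Part (a) follows from \eqref{shift} and Hartogs' theorem. The automorphisms $\exp H_f$, $f\in\m\O_{X_A}$, preserve $D_A$ and $y_E$, hence the contact polynomials. By (a), \S\ref{lifts} and induction on the length of $A$, two germs over $A$ realizing the same system are related by a composite of such automorphisms. Apply this to $Y_A$ and to the reduction of the germ given in (b), and lift the functions $f$ to $A'$.
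\end{proof}

\begin{lem}\label{trace}
For every Lagrange deformation $Y_A$ of $Y$ in the fixed manifold $X$,
\begin{equation}\label{linear}
\sum_Es_E[E]=0\quad\text{in }H^2(Y,A).
\end{equation}
\end{lem}
\begin{proof}
Cover $Y^*$ by small charts \eqref{product} on $X$. In each take the primitive $\lambda_\alpha=-y\,d\log x+\sum p_l\,dq_l$ of $\omega$, omitting the first term off $D$. The residues agree on overlaps, so $\lambda_\beta-\lambda_\alpha=dh_{\alpha\beta}$ with $h_{\alpha\beta}$ holomorphic. We get a class $\gamma=[\delta h]\in H^2(Y^*,\C)=H^2(Y,\C)$, independent of $A$.

On $Y_A\setminus\bar D$ the $\lambda_\alpha$ become closed, and $\lambda_\alpha$ has period $-\oint y\,d\log P_E(y)=-2\pi i\,s_E$ around $E$. They define a section of $R^1\iota_*A$, where $\iota:Y^\circ\to Y^*$ is the inclusion. Its image under the connecting map to $H^2(Y^*,A)$ is $\pm\gamma\otimes1$. That map is the Gysin map, so $\gamma\otimes1=\pm2\pi i\sum s_E[E]$. Since $s_E\in\m$, both sides vanish.
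\end{proof}

\subsection{Realizing the polynomials}
\begin{prop}\label{local}
Let $X_{A'}$ be balanced and marked, and let $Y_A\subset X_A$ have contact polynomials $P_E$. Let $P'_E\in A'[\zeta]$ be any monic polynomials reducing to the $P_E$. Then near each product point and each Euler point, $Y_A$ has a lift realizing $(P'_E)$.
\end{prop}
\begin{proof}
At a product point take a polydisc $V$ as in \eqref{product}. The inclusion $V\cap Y^\circ\to V\setminus D$ is an isomorphism on complex cohomology. The period vanishes on $V\cap Y^\circ$, because it extends to the contractible set $V\cap Y$. So $X_{A'}$ is trivial on $V$ by Lemma \ref{rigid}. If the $i$-th branch of $\bar D$ belongs to $E$, the marking there is $y_i+c_i$ with $c_i$ constant. The equations $x_i=P'_E(y_i+c_i)$, $p=0$ define a log-Lagrangian realizing $(P'_E)$. Now use Lemma \ref{match}(b).

At an Euler point, let $e=a_1z_1\del_{z_1}+a_2z_2\del_{z_2}\in\check N$. Take a small polydisc $V\subset Y$ and put $V'=V\setminus\{z_1=z_2=0\}$. By the first case, $V'$ is covered by local lifts realizing $(P'_E)$. Their differences define $\kappa\in H^1(V',\Omega^1_\cl)$. Since $V'$ has the homotopy type of $S^3$, we have $\kappa=d\varphi$ with $\varphi\in H^1(V',\O)$.

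The image of $\kappa$ in $H^1(V',N)$ vanishes, because $Y_A$ extends as a submanifold over all of $V$. Contracting with $e$ gives $e(\varphi)=0$. But $H^1(V',\O)$ consists of Laurent series
\[\sum_{i,j<0}c_{ij}(z_3,\dots,z_n)z_1^iz_2^j,\]
and $e$ multiplies each term by $a_1i+a_2j\neq0$. So $\varphi=0$. The local lifts can therefore be glued, after correction by sections of $\Omega^1_\cl$. The resulting lift over $V'$ realizes $(P'_E)$ and extends to $V$.
\end{proof}
This use of an Euler field is borrowed from the proof of the logarithmic comparison theorem \cite{cnm}.

At a saddle \eqref{saddle}, let $E$ be the component of $\bar D$ containing $\{p_1=0\}$, so $m_E=j+b$. If $b>0$, let $E'$ be the one containing $\{q_1=0\}$, so $m_{E'}=b$. If $b=0$, set $P_{E'}=1$ and $s_{E'}=0$.

\begin{prop}\label{saddle-prop}
For fixed $X$, a pair $(P_E,P_{E'})$ is realized by a germ at the saddle iff
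\begin{equation}\label{saddle-eq}
P_E=\Bigl(\zeta-\frac{s_E-s_{E'}}{j}\Bigr)^{j}P_{E'} .
\end{equation}
\end{prop}
\begin{proof}
Let $c\in\m$, and let $Q\equiv\zeta^b$ be monic of degree $b$. The equations
\[y=c-p_1q_1/j,\qquad x=p_1^jQ(y),\qquad p_2=\dots=p_{n-1}=0\]
define a log-Lagrangian with polynomials $((\zeta-c)^jQ,\,Q)$. These pairs are all the solutions of \eqref{saddle-eq}. They form a smooth germ $M$ of dimension $b+1$.

Now let $v$ be a germ in $N_\cl$. Its poles are bounded by $\bar D$, and
\[v=\alpha\,d\log p_1+\beta\,d\log q_1+d\varphi\]
with $\alpha,\beta\in\C$ and $\varphi$ meromorphic with poles on $p_1q_1=0$. The fields $p_1\del_{p_1}-q_1\del_{q_1}$ and $\del_{q_l}$, $l\geq2$, lie in $\check N$, so they send $\varphi$ to holomorphic functions. Hence, modulo holomorphic functions, $\varphi$ is a linear combination of the $(p_1q_1)^{-i}$. The bound on the pole along $q_1=0$ gives $i\leq b-1$, and $\beta=0$ if $b=0$. So the stalk of $N_\cl/\Omega^1_\cl$ has dimension at most $b+1$, and the variations \eqref{shift} are exactly the tangent vectors to $M$.

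We conclude by induction. Suppose that a germ over $A'$ reduces to one whose polynomials lie in $M(A)$. By smoothness of $M$ and Lemma \ref{match}(b), the reduction has a lift with polynomials in $M(A')$. The given germ differs from that lift by some $\eta v$, so its polynomials also lie in $M(A')$.
\end{proof}

\section{Unobstructed deformations}
\subsection{Set-up and statement}
Now let $Y$ be admissible, compact and K\"ahlerian. The manifold $X$ need be neither compact nor K\"ahlerian. Let $\Lag(Y)$ be the Lagrange deformation space, i.e. the formal completion at $Y$ of the log-Lagrangian locus in the Douady space of $X$.

\begin{thm}\label{tame-thm}
Assume $Y$ is tame.

(i) $\Lag(Y)$ is smooth of dimension $h^{1,0}(Y)+\sum m_E-r$, where $r$ is the rank of the span of the classes $[E]$. If all points of $Y$ outside codimension 3 are product points, as under (A), then every Hilbert deformation of $Y$ is Lagrange.

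(ii) Given a Poisson deformation $X_{A'}$ and a log-Lagrangian $Y_A\subset X_A$, a global lift of $Y_A$ exists iff $[\omega_{A'}]|_{Y^\circ}=0$.

(iii) If $X$ is compact and K\"ahlerian, a Poisson-Lagrange deformation $(X_A,Y_A)$ extends to $A'$ iff the Poisson deformation $X_A$ does.
\end{thm}

\begin{thm}\label{eq-thm}
Assume that outside an analytic subset of codimension $\geq 3$, every point of $Y$ is a product point, an Euler point or a saddle. This is automatic if $\Pi$ is P-normal along $Y$. Consider the space of systems of monic polynomials $(P_E)$ of degrees $m_E$, completed at $(\zeta^{m_E})$. Let $W$ be the subspace defined by \eqref{linear} and by one identity \eqref{saddle-eq} for each component of the locus of saddles. Then the contact polynomials define a smooth morphism $\Lag(Y)\to W$ of relative dimension $h^{1,0}(Y)$.
\end{thm}

The Theorem of the introduction follows from these two, part (ii) by induction on the length of the base.

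\subsection{Proof}
Let $U\subset Y$ be the complement of the exceptional set of codimension $\geq3$. Both proofs use the following construction.

Suppose $X_{A'}$ is balanced and marked, and $U$ is covered by local lifts $Y_\alpha$ of $Y_A$, all realizing one system $(P'_E)$. By Lemma \ref{match}(a), \eqref{hodge} and Lemma \ref{glue}, their differences define a class
\begin{equation}\label{kappa}
\kappa\in H^1(U,\Omega^1_\cl)=F^1H^2(Y,\C),\qquad\pm\eta\,\kappa|_{Y^\circ}=[\omega_{A'}]|_{Y^\circ}.
\end{equation}
If the period on the right vanishes, then $\kappa=2\pi i\sum a_E[E]$ with $a_E\in\C$. Let $f_{E,\alpha}$ be local equations for $E$. Up to sign, $\kappa$ is the class of the \v Cech coboundary of $\sum a_E\,d\log f_{E,\alpha}$. These forms are sections of $N_\cl$, as we see on $Y^*$ from Lemma \ref{normal}(a). Displace the $Y_\alpha$ by them and by suitable sections of $\Omega^1_\cl$. The lifts then glue over $U$, and the result extends to $Y$. By \eqref{shift}, we have obtained a global lift with polynomials
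\begin{equation}\label{corrected}
P'_E\pm\eta\,a_E\,\zeta^{m_E-1},
\end{equation}
the sign being independent of $E$.

\begin{proof}[Proof of Theorem \ref{eq-thm}]
The morphism lands in $W$ by Lemma \ref{trace} and Proposition \ref{saddle-prop}. Take $Y_A$, and a system $(P'_E)\in W(A')$ reducing to its polynomials. By Propositions \ref{local} and \ref{saddle-prop} and Lemma \ref{match}(b), local lifts realizing $(P'_E)$ exist on $U$. The period vanishes on $Y^\circ$, since $X$ is fixed. So there is a global lift with the polynomials \eqref{corrected}.

Both this system and $(P'_E)$ satisfy \eqref{linear}. Hence $\sum a_E[E]=0$, that is, $\kappa=0$. We may therefore take all $a_E=0$, and obtain a global lift with polynomials $P'_E$. This proves smoothness. By Lemma \ref{match}(a), the relative tangent space is $H^0(Y,\Omega^1_\cl)=H^0(Y,\Omega^1_Y)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tame-thm}]
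(ii) Necessity is clear. If the period vanishes on $Y^\circ$, then $X_{A'}$ is balanced. Choose a marking, and any monic $P'_E$ reducing to the polynomials of $Y_A$. Proposition \ref{local} and the construction above give a global lift.

(iii) Suppose some extension $X_{A'}$ exists. Since $Y_A$ is log-Lagrangian, $[\omega_{A'}]|_{Y^\circ}$ is $\eta$ times a class in the image of $H^2(X^\circ,\C)$. By Lemma \ref{periods}, we can modify $X_{A'}$, without changing $X_A$, so that
\[[\omega_{A'}]|_{Y^\circ}=\eta\,\rho|_{Y^\circ},\qquad\rho\in H^{0,2}(Y).\]
Now $X_{A'}$ is balanced, so Proposition \ref{local} applies and the class $\kappa$ of \eqref{kappa} is defined. The difference of $\rho$ and $\pm\kappa$ is a combination of the $[E]$. Hence $\rho\in F^1\cap H^{0,2}=0$, and (ii) provides a lift of $Y_A$.

(i) Under tameness only product and Euler points occur in $U$. The proof of Theorem \ref{eq-thm} thus applies with $W$ defined by the linear equation \eqref{linear} alone. This gives smoothness and the dimension.

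For the last assertion it suffices to show that every $v\in H^0(Y,N)$ is closed. Indeed, every extension of a Lagrange deformation to $A'$ then differs from a lift by a closed section, so it is itself a lift.

Near a point of $E^*$ write $v=\sum_{i=1}^{m}g_i(q)\,dy/y^i$ plus a holomorphic form, where $m=m_E$. A change of the coordinates \eqref{product} alters $y|_Y$ by a multiple of $y^m$, hence alters each $dy/y^i$ by a holomorphic form. So if the $g_i$ with $i>j$ are constant, then $g_j$ is a well-defined function on $E^*$. By Lemma \ref{normal}(a), it is holomorphic on each branch of $E$ at every product point. It therefore extends to the normalization of $E$, and is constant. By descending induction, all the $g_i$ are constant. Thus $dv$ is holomorphic on $Y^*$, hence on $Y$. Being exact on $Y^\circ$, it has class in the span of the $[E]$, which is of type $(1,1)$. So $dv=0$.
\end{proof}

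\subsection{Examples}
We give two applications, followed by three counterexamples.

\begin{example}
Let $S$ be a projective surface with a smooth anticanonical divisor $C$. Let $B\not\subset C$ be a smooth connected curve meeting $C$ with multiplicities at most 2, and let $Y=B^{(r)}\subset S^{[r]}$. Locally, $S^{[r]}$ is the Poisson product of the Hilbert schemes at the points of the support. Outside codimension 3 in $Y$, the part of a divisor supported on $C$ has length at most 2. If that part is reduced, we have a product point. If it is $2b$, take a coordinate $t$ on $B$ at $b$, and put $z_1=t_1+t_2$, $z_2=t_1t_2$. The field
\[z_1\del_{z_1}+z_2\del_{z_2}=(t_1^2\del_{t_1}-t_2^2\del_{t_2})/(t_1-t_2)\]
lies in $\check N$ off $z_1=z_2=0$, hence everywhere. So this is an Euler point, and $Y$ is tame.

Ran proved that $S^{[r]}$ has unobstructed Poisson deformations \cite{pseudo,incidence}. Hence $(S^{[r]},\Pi^{[r]},B^{(r)})$ has unobstructed Poisson-Lagrange deformations for all $r$. For transverse $B$, this is in \cite{ran} when $r=2$, and is proposed there for $r>2$ subject to the resolution later constructed in \cite{incidence}.
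\end{example}

\begin{example}
Let $\Delta\subset Y=\P^2$ consist of the six lines joining four general points. It is a free divisor, with $\Omega^1_Y\llog\Delta=\O(1)\oplus\O(2)$. Let $X$ be the total space of this bundle with its canonical Poisson structure, and embed $Y$ as the zero section. Then $\bar D=\Delta$ satisfies (B), although $D$ does not have normal crossings. Here $\Lag(Y)$ has dimension 5, while $h^0(N)=9$. So Hilbert and Lagrange deformations can differ in the presence of Euler points.
\end{example}

\begin{example}[P-normal and admissible, but obstructed]\label{ex-saddle}
Give $\P^2$ the Poisson structure of a smooth cubic $C$. Take lines with $L_1\cdot C=a_1+a_2+a_3$ and $L_2\cdot C=2b+b'$, general subject to the tangency. Using the group law of $C$, define disjoint curves
\[Z_i=\{(c,c')\in C\times C:\ c+c'=a_i+b\},\qquad i=1,2 .\]
The curve $Z_i$ meets $L_1\times L_2$ only at $(a_i,b)$. Let $X$ be the blowup of $\P^2\times\P^2$ along $Z_1\cup Z_2$ (a Poisson blowup in the sense of \cite{polishchuk}), and let $Y$ be the proper transform of $L_1\times L_2$.

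Locally the center is $x_1=x_2=y_1+y_2=0$. In the chart $x_l=(y_1+y_2)x_l'$ we have $\omega=\sum d\log x'_l\wedge dy_l$. In the chart $x_2=x_1x'$, $y_1+y_2=x_1\tau$ we have
\[\omega=d\log x'\wedge dy_2+dx_1\wedge d\tau .\]
The third chart is symmetric to this one, so $X$ is P-normal.

Near $(a_i,b)$ we may take $L_1\times L_2=\{y_1=0,\ x_2=y_2^2\}$. Thus $Y$ is the blowup of $L_1\times L_2$ at two points, with exceptional curves $G_1,G_2$. Over each of these points it lies in the first two charts. In the first it is transverse to $D$. In the second it is given by $y_2=x_1\tau$, $x'=\tau y_2$, which is a saddle with multiplicities $2$ and $1$. Hence $Y$ is admissible, it has exactly two saddles, and
\[\bar D=2E+G_1+G_2+F_1+F_2+F_3+H,\]
where $E,F_i,H$ are the proper transforms of $L_1\times b$, $a_i\times L_2$, $L_1\times b'$.

Write $P_E=\zeta^2-s\zeta+s'$ and $P_{G_i}=\zeta-c_i$. The classes of $F_1,F_2,F_3,H$ form a basis of $H^2(Y,\C)$, so \eqref{linear} merely eliminates their polynomials. The identities \eqref{saddle-eq} say that $P_E(c_1)=P_E(c_2)=0$. Eliminating $s'$, we get from Theorem \ref{eq-thm}
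\[\Lag(Y)\simeq\{(c_1-c_2)(c_1+c_2-s)=0\}\subset(\C^3,0),\]
a union of two planes.
\end{example}

\begin{example}[$\bar D$ reduced, but obstructed]\label{ex-reduced}
Let $(u,z)$ be torus coordinates on $\P^1\times\P^1$, and put $w=z-1$. Let $X$ be the toric $\P^2$-bundle which compactifies $\O(2,3)\oplus\O(2,2)$, with fibre coordinates $x_1,x_2$. Put
\begin{gather*}
\xi_1=x_1/(u^2z),\qquad\xi_2=x_2^3/(u^4z^3),\\
\omega=d\log\xi_1\wedge d\log\xi_2-2\,d\log u\wedge d\log z .
\end{gather*}
This form is torus-invariant and nondegenerate. Its inverse is a Poisson structure whose Pfaffian is the toric boundary. Let $Y\simeq\P^1\times\P^1$ be the section
\[x_1=w^3+u^2,\qquad x_2=w^2-u^2 .\]
On $Y$ we have
\begin{align*}
x_1\,d\log\xi_1&=-2w^3\,d\log u+(2w^3+3w^2-u^2)\,d\log z,\\
x_2\,d\log\xi_2&=-(4w^2+2u^2)\,d\log u+(3w^2+6w+3u^2)\,d\log z .
\end{align*}
The determinant of the coefficients is $2x_1x_2$, so $Y$ is log-Lagrangian. The divisor $\bar D$ is reduced. It consists of the four toric lines, the curve $x_1=0$, and the two curves $E_\pm=\{w=\pm u\}$, on which $\xi_1=1$.

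Suppose $\Lag(Y)$ were smooth. Then the section $d\log\bigl((w-u)/(w+u)\bigr)$ of $N_\cl$ would be tangent to a holomorphic family of log-Lagrangian sections $Y_t$. Taking residues of $\omega|_{Y_t}=0$, we see that $\xi_1$ is constant on each component of $\{x_2=0\}$, and $\xi_2$ is constant on each component of $\{x_1=0\}$. Let $c_\pm(t)$ be the value of $\xi_1$ on $\{x_2=0\}$ near a general point of $E_\pm$. By \eqref{shift}, $c_+'(0)=-c_-'(0)\neq0$.

Fix a small $t\neq0$. Then $c_+\neq c_-$, so $\{x_2=0\}$ has two components $E_\pm(t)$, close to $E_\pm$. They cross transversally at a point $o$ near $u=w=0$. Since $x_1=c_\pm u^2z$ on $E_\pm(t)$, we have $u(o)=0$, and $x_1$ is singular at $o$. Its quadratic part $Q$ is such that $Q/u^2$ takes distinct nonzero values on the tangent lines of $E_\pm(t)$. So $Q$ is not a multiple of $u^2$, and $\{x_1=0\}$ has a branch at $o$ tangent to none of $\{u=0\}$, $E_+(t)$, $E_-(t)$. On that branch, the order of $\xi_2$ at $o$ is $6-4=2$ times the multiplicity of the branch. Thus $\xi_2$ is not constant on it, a contradiction.
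\end{example}

\begin{example}[Only admissibility fails]\label{ex-deep}
Let $C$ be an elliptic curve and $X=(\P^1\times C)^2$, with $\omega=\sum d\log x_i\wedge dy_i$. Put $t=2y_1+3y_2:C^2\to C$. Let $f$ be a nonconstant elliptic function with simple zeros and poles, and $f(0)=0$. The graph
\[Y=\{x_1=f(t)^2,\ x_2=f(t)^3\}\simeq C^2\]
is log-Lagrangian, and $Y\cap D\subset\Sing D$. So all of (A) holds except admissibility. Near $t=0$, $N$ has the basis $dy_1/t^2$, $dy_2/t^3$. Hence $\wp(t)\,dt$ is a global section of $N_\cl$.

The fibres of $t$ are connected, so any nearby submanifold is a graph $x_i=f_i(t)$. It is log-Lagrangian iff $f_1^3/f_2^2$ is constant. In that case the double zeros of $f_1$ and the triple zeros of $f_2$ do not split. The tangent vector $\sum(\dot f_i/f_i)\,dy_i$ to a holomorphic family of log-Lagrangians therefore has at most a simple pole along $t=0$. So $\wp(t)\,dt$ is tangent to no such family, and $\Lag(Y)$ is not smooth.
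\end{example}

\begin{rem}
It is also asserted in \cite{ran} that, for compact $X$, every deformation of the triple $(X,\Pi,Y)$ keeps $Y$ log-Lagrangian. That assertion needs a further hypothesis, and we neither use nor extend it. Indeed, let $X=C^4$ with $C$ elliptic, $\omega=dz_1\wedge dz_3+dz_2\wedge dz_4$ and $Y=\{z_3=z_4=0\}$. Then $Y$ is not Lagrangian for $\omega+t\,dz_1\wedge dz_2$, $t\neq 0$. The period condition of Theorem \ref{tame-thm}(ii) accounts for this.
\end{rem}

\begin{rem}
Tameness is sufficient for unobstructedness, and we do not claim that it is necessary. We have not determined $\Lag(Y)$ outside the range of Theorem \ref{eq-thm}. In particular, the case $Y\subset D$, which the transversality hypothesis of \cite{ran} also excludes, is not treated here.
\end{rem}

\end{document}
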